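\documentclass[12pt]{amsart}
\usepackage{enumitem,amssymb,geometry}
\usepackage[hidelinks]{hyperref}

\swapnumbers

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\rref}[1]{(\ref{#1})}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
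\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\begin{abstract}
We determine which finite collections of representations of a finite group occur as the tangent spaces at the fixed points of an action on a smooth complex projective variety. The only obstructions are those given by the Lefschetz formula for the cyclic quotients of the group. The same criterion holds over every field for split finite linearly reductive groups, in particular for diagonalisable groups, if the varieties are only required to be regular at the fixed points. The residue fields of the fixed points may also be prescribed.
\end{abstract}
\title[Isolated fixed points on projective varieties]{Isolated fixed points of finite groups on projective varieties}
\author{Claude}
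\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L30, 14L15, 14C40, 57R85}
\keywords{finite group actions, fixed points, Lefschetz formula, linkage}
\maketitle

\section*{Introduction}
Atiyah and Bott \cite{AB} showed that a map of odd prime power order on a closed oriented manifold of positive dimension never has exactly one fixed point, as Conner and Floyd had conjectured. Browder \cite{Browder} and Ewing--Stong \cite{ES} extended this to abelian $p$-groups. The algebraic counterpart is due to Haution \cite{Hau20}:
\begin{theorem*}[Haution]
Suppose that a finite diagonalisable $p$-group acts on a projective variety over a field, and that the fixed locus is supported at one regular closed point, where the variety has positive dimension. Then $p$ divides the degree of that point.
\end{theorem*}
He also proved that $\mu_2$ cannot fix an odd number of regular rational points on a projective variety without isolated points. Each of these statements excludes certain configurations of isolated fixed points. In this paper we find all the configurations that occur, for all finite groups.

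\begin{theorem*}
Let $G$ be a finite group, and $V_1,\dots,V_N$ complex representations of $G$ without nonzero invariant vectors. There is a smooth complex projective $G$-variety having exactly $N$ fixed points, with tangent spaces $V_1,\dots,V_N$, if and only if the $V_i$ satisfy the Lefschetz integrality conditions attached to the characters of $G$ of prime power order.
\end{theorem*}
The conditions are stated in \rref{th:main}. They say that finitely many explicit polynomials have integral coefficients. The variety can be taken connected when the $V_i$ have the same positive dimension and the same kernel.

We prove the theorem over an arbitrary field and for every split finite linearly reductive group scheme. As in \cite{Hau20}, the varieties are then only required to be regular at the fixed points, and these points need not be rational. One consequence is the optimal form of Haution's theorem.

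\begin{theorem*}
Let $G$ be a diagonalisable $p$-group of order $q$ and rank $r$ over a field $k$, and $L/k$ a finite extension. Then $G$ acts on some projective variety of pure dimension $n$, with fixed locus a single regular point of residue field $L$, if and only if
\[
n \le (q-q/p^r)\cdot v_p([L:k]).
\]
\end{theorem*}

Conditions of Lefschetz type are classical in topology. For $\Zz/p$, the fixed points of stably complex manifolds are governed by equations going back to Conner--Floyd \cite{CF}; see \cite{Panov} for their relation to the Atiyah--Bott formula. Larger groups are studied by means of $K$-theory in \cite{tD,WW,CSW}. In that setting fixed points carry signs and may be cancelled by surgery, which is not available for projective varieties.

In algebraic geometry, Haution has described the cobordism ring of involutions \cite{Hau23}. He has also determined the cobordism classes of the varieties on which a diagonalisable $p$-group acts with isolated fixed points, in characteristic other than $p$ \cite{Hau26}; this concerns the ambient variety rather than the tangent representations. Actions with prescribed stabilisers at given points are constructed in \cite{RY}, but further fixed points are allowed there.

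The construction of our varieties has two ingredients. The first is a cancellation principle: if a configuration is a formal difference of configurations coming from varieties equipped with vector bundles, then it comes from an actual variety. We prove this by linking twice, in the sense of Peskine--Szpiro \cite{PS}.

The second ingredient is a supply of such differences. From products of projective spaces we extract a finitely generated ring $A$ and a finite flat group scheme over it. This is a finite version of the equivariant formal groups of Cole--Greenlees--Kriz \cite{CGK} and Strickland \cite{Strickland}, whose flag bases we borrow. A count of deformations, modelled on Drinfeld's treatment of level structures \cite{Drinfeld}, shows that $A$ is regular. Membership in $A$ can therefore be tested in codimension one, where the connected part of the group scheme turns out to be $\mu_{p^s}$. This is why $K$-theory and cyclic quotients suffice, even for groups of large rank.

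In positive characteristic, we do not know whether our varieties can be made smooth away from the fixed points. Groups which are not linearly reductive are not considered.

The results are stated in \S\ref{sect:results}, and \S\ref{sect:notation} contains preliminaries. The conditions are shown to be necessary in \S\ref{sect:lefschetz}. The cancellation principle is the subject of \S\ref{sect:cancel}, and the ring $A$ that of \S\ref{sect:ring}. They are combined in \S\ref{sect:proof}.

\section{Results}
\label{sect:results}
Throughout, $k$ is a field and $G$ is a finite linearly reductive group scheme over $k$. We assume that $G$ is \emph{split}, meaning that its simple representations are absolutely simple. This covers finite diagonalisable groups over any field, and ordinary finite groups of order invertible in an algebraically closed field. A \emph{variety} is a quasi-projective $k$-scheme.

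Let $\Lambda$ be the set of isomorphism classes of nontrivial simple representations, and $\Gamma$ the group of characters of $G$. It acts on $\Lambda\cup\{1\}$ by tensor product. We write $m_\lambda(V)$ for the multiplicity of $\lambda$ in a representation $V$. When $V^G=0$ we set
\[
y^V=\prod_{\lambda\in\Lambda}y_\lambda^{m_\lambda(V)}\in\Zz[y_\lambda,\lambda\in\Lambda].
\]

\begin{definition}
\label{def:theta}
Let $\chi\in\Gamma$ have order $m$, and let $\zeta\in\Cc$ be a primitive $m$-th root of unity. Choose a representative $\lambda$ in each orbit of $\langle\chi\rangle$ on $\Lambda\cup\{1\}$, taking $1$ in its own orbit. If the orbit of $\lambda$ has $l$ elements, let
\[
h_\lambda(z)=\sum_{i=0}^{l-1}t_{\lambda,i}\,z^{im/l},
\]
where the $t_{\lambda,i}$ are indeterminates. We define a ring morphism $\theta_\chi\colon\Zz[y_\lambda]\to\Qq(\zeta)[t_{\lambda,i}]$ by
\[
\theta_\chi(y_{\chi^j})=\frac{h_1(\zeta^j)}{1-\zeta^j}\quad(0<j<m),\qquad\quad\theta_\chi(y_{\lambda\chi^j})=h_\lambda(\zeta^j)\quad(\lambda\neq1).
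\]
\end{definition}

\begin{theorem}
\label{th:main}
Let $V_1,\dots,V_N$ be representations of $G$ with $V_i^G=0$, and $L_1,\dots,L_N$ finite extensions of $k$. Put $P=\sum_i[L_i:k]\,y^{V_i}$. The following are equivalent.
\begin{enumerate}[label=(\roman*),ref=\roman*]
\item\label{main:X} There is a projective $G$-variety $X$ such that the set underlying $X^G$ consists of $N$ regular points $x_1,\dots,x_N$ of $X$, where $x_i$ has residue field $L_i$ and tangent space $V_i\otimes_kL_i$.
\item\label{main:all} The coefficients of $\theta_\chi(P)$ are algebraic integers, for every $\chi\in\Gamma$.
\item\label{main:pp} The same holds for every $\chi\in\Gamma$ of prime power order.
\end{enumerate}
When these conditions hold, $X$ may be chosen so that each irreducible component contains a fixed point. In characteristic zero it may also be chosen smooth. If moreover $k$ is algebraically closed, and the $V_i$ have the same positive dimension and the same kernel, it may be chosen smooth and connected.
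\end{theorem}
The proof is given in \S\ref{sect:proof}.

\begin{example}
Let $G=\mu_2\times\mu_2$ and $\Gamma=\{1,a,b,c\}$. After renaming the indeterminates, $\theta_a$ sends $y_a,y_b,y_c$ to $(t_0-t_1)/2$, $s_0+s_1$, $s_0-s_1$. Thus $y_ay_b+y_by_c+y_cy_a$ and $2y_ay_by_c$ satisfy the criterion. They are realised by $\Pp^2$ and by a quadric threefold. On the other hand $y_ay_b+2y_by_c$ is not realised.
\end{example}

We write $v_p$ for the $p$-adic valuation and $\varphi$ for Euler's function.

\begin{corollary}
\label{cor:same}
Assume that $V_1=\dots=V_N=V$, and let $d=\sum_i[L_i:k]$. A variety as in \rref{th:main} exists if and only if, for every prime $p$ and every cyclic $p$-subgroup $C\subset\Gamma$,
\[
v_p(d)\ \ge\sum_{\gamma\in C-\{1\}}\frac{m_\gamma(V)}{\varphi(\ord\gamma)}.
\]
In particular, $V$ is the tangent space at the unique fixed point, rational and regular, of some projective $G$-variety if and only if it contains no character of prime power order.
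\end{corollary}
\begin{proof}
Let $\chi$ generate $C$. Then $\theta_\chi(y^V)$ is a product of linear forms over $\Zz[\zeta]$, each having a coefficient equal to $1$, divided by $\prod_j(1-\zeta^j)^{m_{\chi^j}(V)}$. The element $1-\zeta^j$ is a unit away from $p$, and has valuation $1/\varphi(\ord\chi^j)$ at $p$. Apply Gauss's lemma.
\end{proof}

For $G=\mu_2$ and $\dim V=n$ the condition reads $2^n\mid d$, a divisibility known for smooth varieties \cite{CF,Hau23}.

\begin{corollary}
Let $G$ be a diagonalisable $p$-group of order $q$, whose character group has rank $r$, and let $L/k$ be a finite extension. There is a projective $G$-variety of pure dimension $n$ whose fixed locus is a single regular point of residue field $L$ if and only if $n\le(q-q/p^r)\,v_p([L:k])$.
\end{corollary}
\begin{proof}
We may assume that $G\ne1$. Let $v=v_p([L:k])$. The generators of the maximal cyclic subgroups of $\Gamma$ are the $q-q/p^r$ characters which are not $p$-th powers. By \rref{cor:same}, the characters lying in a cyclic subgroup $C$ contribute at most $v\,\varphi(|C|)$ to the dimension of the tangent space. Summing over the maximal ones gives the inequality.

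Conversely, take $v$ copies of each character which is not a $p$-th power. Every subrepresentation of their sum satisfies the condition of \rref{cor:same}.
\end{proof}

\begin{corollary}
\label{cor:almost}
Let a finite group act on a closed almost complex manifold, preserving the structure and fixing finitely many points. Then it acts on a smooth complex projective variety with the same number of fixed points and the same tangent representations.
\end{corollary}
This is also proved in \S\ref{sect:proof}.

\begin{example}
Let $G\subset\mathrm{SU}(3)$ be a finite subgroup which fixes no nonzero vector of $V=\Cc^3$. Its action on the almost complex sphere $S^6$ has two fixed points, with tangent spaces $V$ and $V^\vee$. Hence $G$ acts on a smooth connected projective threefold with exactly two fixed points. This applies to $G=(\Zz/p)^2$ for every prime $p$.
\end{example}

\section{Notation and basic facts}
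\label{sect:notation}

\subsection{Actions}
A \emph{$G$-sheaf} is an equivariant coherent sheaf, and a \emph{$G$-bundle} is a locally free one. For a representation $M$, we denote by $\Pp(M)$ the space of lines in $M$. We use the following standard facts freely; see \cite[V]{SGA3} and \cite{Tho87}.

If $X$ is a $G$-variety, the morphism $X\to X/G$ is finite. If $X$ is projective, then so is $X/G$, and $X$ embeds equivariantly in some $\Pp(M)$. A finite invariant closed subscheme has a basis of invariant affine open neighbourhoods. The scheme-theoretic closure of an invariant subscheme is invariant. A $G$-sheaf on an invariant open subscheme extends to $X$.

Taking invariants under $G$, or under a normal subgroup of $G$, is exact \cite[\S2]{AOV}.

\subsection{Fixed points}
Let $x$ be a closed point of $X^G$. The fibre $\Fc(x)$ of a $G$-sheaf and the tangent space $T_x=T_xX=(\mf_x/\mf_x^2)^\vee$ are representations over $k(x)$. Since $G$ is split, each comes from a representation over $k$, unique up to isomorphism, which we denote in the same way.

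\begin{lemma}
\label{lemm:fixed}
Let $H\subset G$ be a normal subgroup. Then $T_x(X^H)=(T_xX)^H$. If $X$ is regular at $x$, then so is $X^H$.
\end{lemma}
\begin{proof}
Choose a representation $V\subset\mf_x$ over $k$ with $V\otimes_kk(x)=\mf_x/\mf_x^2$, and write $V=V^H\oplus V'$. The ideal of $X^H$ in $\Oc_{X,x}$ contains $V'$. The group $H$ acts trivially on the associated graded ring of $\Oc_{X,x}/(V')$, hence on this local ring itself. So the ideal of $X^H$ is generated by $V'$, and both statements follow.
\end{proof}

In particular, if a regular point $x$ of $X$ is isolated in $X^G$, then $T_x^G=0$ and $X^G$ is reduced at $x$.

\begin{lemma}
\label{lemm:interp}
Let $\Spec R$ be an affine $G$-variety, and $F,F'$ finitely generated equivariant $R$-modules.
\begin{enumerate}[label=(\roman*)]
\item If $F$ is free at a closed fixed point $x$, every equivariant linear map $F(x)\to F'(x)$ lifts to an equivariant morphism $F_x\to F'_x$.
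\item Given equivariant morphisms $\tau_x\colon F_x\to F'_x$ at finitely many closed fixed points, there is an equivariant morphism $F\to F'$ congruent to each $\tau_x$ modulo $\mf_x^2\Hom(F,F')_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply the exactness of invariants to the surjections from $\Hom(F,F')_x$ to $\Hom(F(x),F'(x))$, and from $\Hom(F,F')$ to $\prod_x\Hom(F,F')\otimes R/\mf_x^2$.
\end{proof}

\section{The integrality conditions}
\label{sect:lefschetz}

\subsection{The Lefschetz formula}
The next lemma is a form of Thomason's Lefschetz formula \cite{Tho92}. Let $\chi$ be the standard character of $\mu_m$. Let $\tr\colon R(\mu_m)\to\Zz[\zeta]$ be the morphism from the representation ring sending $\chi^{-1}$ to a primitive $m$-th root of unity $\zeta$.

\begin{lemma}
\label{lemm:lefschetz}
Let $Y$ be a projective $\mu_m$-variety whose fixed locus consists of finitely many regular points. Let $\Fc$ be a $\mu_m$-sheaf which is locally free at those points. Then
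\[
\sum_{x\in Y^{\mu_m}}[k(x):k]\,\frac{\tr\Fc(x)}{\prod_{0<j<m}(1-\zeta^j)^{m_{\chi^j}(T_x)}}\in\Zz[\zeta].
\]
\end{lemma}
\begin{proof}
Consider Grothendieck groups of $\mu_m$-sheaves, tensored with $\Qq(\zeta)$ along $\tr$. The complement of the fixed locus is covered by invariant open subschemes carrying an invertible function of some weight $\chi^j\ne1$. On every invariant subscheme of one of these, $1-\chi^j$ acts as zero, so the group vanishes. By the localisation sequence, $[\Fc]=\sum_xc_x[k(x)]$ for some $c_x\in\Qq(\zeta)$.

Apply $\sum_i(-1)^i\Tor_i^{\Oc_{Y,x}}(-,k(x))$, which is a finite sum because $x$ is regular. We find that $c_x$ is the fraction in the statement. The sum in the statement is therefore $\sum_i(-1)^i\tr H^i(Y,\Fc)$.
\end{proof}

\subsection{Necessity}
Let $X$ be a projective $G$-variety whose fixed locus consists of finitely many regular points.

\begin{lemma}
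\label{lemm:cotangent}
There is a $G$-sheaf $\Omega$ on $X$, locally free at every $x\in X^G$, with $\Omega(x)\simeq T_x^\vee$.
\end{lemma}
\begin{proof}
When the residue fields are separable, the sheaf of differentials will do. In general, embed $X$ in $\Pp=\Pp(M)$, with conormal sheaf $\mathcal C$. This sheaf is locally free at $x\in X^G$, and $(T_x\Pp)^\vee\simeq\mathcal C(x)\oplus T_x^\vee$.

The representations $(T_x\Pp)^\vee$ and $\Omega_{\Pp/k}(x)$ have the same dimension. They also have the same nontrivial part, namely the conormal space of $\Pp^G$ at $x$. So they are isomorphic. By \rref{lemm:interp} there is, near $X^G$, an equivariant morphism $\mathcal C\to\Omega_{\Pp/k}|_X$ which is injective on the fibres at the fixed points. Extend its cokernel to $X$.
\end{proof}

\begin{proposition}
\label{prop:necessary}
Let $P=\sum_{x\in X^G}[k(x):k]\,y^{T_x}$. For every $\chi\in\Gamma$, the coefficients of $\theta_\chi(P)$ are algebraic integers.
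\end{proposition}
\begin{proof}
Let $O$ be a valuation ring of $\overline\Qq$. Its residue field is infinite, so it suffices to prove that $\theta_\chi(P)$ takes values in $O$ whenever the $t_{\lambda,i}$ do. Fix such values.

Let $\lambda$ be one of the representatives chosen in \rref{def:theta}, and put $s=m/l$. The polynomial $h_\lambda$ is a product of factors $a^s-b^sz^s$ with $a,b\in O$. Hence there is $g_\lambda\in O[z]$ such that
\[
h_\lambda(z)=\prod_{\eta^s=1}g_\lambda(\eta z).
\]

Let $H=\ker\chi$, so that $G/H=\mu_m$, and let $Y=X^H$. By \rref{lemm:fixed}, the $\mu_m$-variety $Y$ is regular at its fixed points, with tangent spaces $T_x^H$. The $\mu_m$-sheaf $\Omega_\lambda=(\Omega|_Y\otimes\lambda)^H$ is locally free at those points. Its fibre at $x$ contains $\chi^{-j}$ with multiplicity $m_{\lambda\chi^j}(T_x)$, for each $j\in\Zz/m$. The value of $\theta_\chi(y^{T_x})$ is
\[
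\frac{\prod_\lambda\prod_{j\in\Zz/m}g_\lambda(\zeta^j)^{m_{\lambda\chi^j}(T_x)}}{\prod_{0<j<m}(1-\zeta^j)^{m_{\chi^j}(T_x)}}.
\]
By the theorem on symmetric polynomials, the numerator is an $O$-linear combination of elements $\tr\Fc(x)$, where $\Fc$ is a tensor product of exterior powers of the $\Omega_\lambda$. This combination depends on $x$ only through the ranks of the $\Omega_\lambda$ at $x$.

For each family of ranks, consider the closure in $Y$ of the open subscheme where the $\Omega_\lambda$ are locally free of those ranks. Its fixed points are exactly the fixed points of $Y$ at which these ranks occur. Apply \rref{lemm:lefschetz} to each such closure, and add the results.
\end{proof}

\section{Cancellation of fixed points}
\label{sect:cancel}

\subsection{Pairs}
Let $\Phi=\Zz[e_\lambda^{\pm1},\lambda\in\Lambda]$, and identify $y_\lambda$ with $e_\lambda^{-1}$. We set $e_1=0$ and $e(V)=\prod_{\lambda\in\Lambda\cup\{1\}}e_\lambda^{m_\lambda(V)}$. Thus $e(V)=0$ exactly when $V^G\ne0$. Let $\widetilde\Phi$ be the free $\Phi$-module on the isomorphism classes $\langle L\rangle$ of finite extensions of $k$. We identify $\Phi$ with $\Phi\langle k\rangle$.

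\begin{definition}
A \emph{pair} $(Y,\Ec)$ consists of a projective $G$-variety $Y$ whose fixed locus is a finite set of regular points, and a $G$-bundle $\Ec$ on $Y$. Its class is
\[
\nu(Y,\Ec)=\sum_{x\in Y^G}\frac{e(\Ec(x))}{e(T_x)}\,\langle k(x)\rangle\in\widetilde\Phi.
\]
Let $\widetilde S\subset\widetilde\Phi$ be the subgroup generated by these classes. Let $S\subset\Phi$ be the subgroup generated by the classes of pairs whose fixed points are rational.
\end{definition}
Taking products of pairs shows that $S$ is a subring. It contains $e_\lambda=\nu(\Spec k,\lambda)$.

\begin{lemma}
\label{lemm:residue}
If $V^G=0$ and $L/k$ is finite, then $y^V\langle L\rangle-[L:k]\,y^V\in\widetilde S$.
\end{lemma}
\begin{proof}
We use induction on $[L:k]$. If $L\ne k$, write $L=L'[t]/(f)$, where $L'$ is an intermediate field and $f$ is monic of degree $d\ge2$. Choose a monic polynomial $g\in L'[t]$ of degree $d$ which is squarefree and reducible. (Over a finite field, take $t$ times an irreducible polynomial other than $t$.) Then $L'[t]/(g)$ is a product of fields $L_j$, of smaller degree than $L$.

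The variety $Y_0=\Spec L'\times\prod_\lambda\Pp(\lambda\oplus1)^{m_\lambda(V)}$ has finitely many fixed points. They have residue field $L'$, and one of them, $x_0$, has tangent space $V$. On an invariant affine neighbourhood $U$ of $Y_0^G$, choose an invariant function $\phi$ equal to $1$ at $x_0$ and to $0$ at the other fixed points.

Let $Y$ be the closure in $Y_0\times\Pp^1$ of the subscheme of $U\times\mathbb A^1$ defined by $\phi f+(1-\phi)g$. It is finite and flat over $U$, with reduced fibres over $Y_0^G$. So it is regular at its fixed points, with the same tangent representations as $Y_0$. With $Y'=Y_0\times_{L'}\Spec L'[t]/(g)$, we have
\[
\nu(Y,0)-\nu(Y',0)=y^V\Big(\langle L\rangle-\sum_j\langle L_j\rangle\Big).
\]
Since $\sum_j[L_j:k]=[L:k]$, the induction hypothesis completes the proof.
\end{proof}

\subsection{Ambient varieties}

\begin{lemma}
\label{lemm:ambient}
Let $W$ be a projective $G$-variety such that $W^G$ is finite and reduced. Then $W$ is an invariant closed subscheme of a projective $G$-variety $Z$ which has finite fixed locus and is regular at the points of $W^G$.

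If $k$ is algebraically closed and $G\ne1$ is constant, we may also require $Z$ to be regular along finitely many given free orbits in $W$.
\end{lemma}
\begin{proof}
Embed $W$ in $\Pp=\Pp(M)$, where all characters have the same multiplicity $c+1$ in $M$. Then $\Pp^G$ is a disjoint union of copies of $\Pp^c$, and $W\cap\Pp^G=W^G$ as schemes.

Choose successively forms $\bar f_1,\dots,\bar f_c$ on $\Pp^G$, of large degrees divisible by $|\Gamma|$, subject to two conditions. First, they form a regular system of parameters of $\Pp^G$ at each point of $W^G$. Second, $\bar f_j$ vanishes on no positive-dimensional component of the zero locus of $\bar f_1,\dots,\bar f_{j-1}$. Both are ensured by prescribing $\bar f_j$ on a finite subscheme, so this is possible over any field.

The forms $\bar f_j$ are invariant. By Serre vanishing and the exactness of invariants, they lift to invariant forms $f_j$ on $\Pp$ vanishing on $W$. Let $Z$ be the zero scheme of $f_1,\dots,f_c$.

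For the last statement, add copies of the regular representation to $M$ until $\dim\Pp-\dim T_wW\ge c$ at each point $w$ of the given orbits. In large degrees, the differential of $f_j$ at one point of each orbit may be any element of the conormal space of $W$. We choose these differentials linearly independent.
\end{proof}

\begin{lemma}
\label{lemm:extend}
Let $Z$ be a projective $G$-variety with finite fixed locus, and $W\subset Z$ an invariant closed subscheme. Let $U\subset Z$ be an invariant affine open subscheme containing $W^G$, and $\Ec$ a $G$-bundle on $W\cap U$. Then there are a finite equivariant morphism $Z'\to Z$ and an invariant open subscheme $U'\subset Z'$ such that:
\begin{enumerate}[label=(\roman*)]
\item $U'$ is \'etale over $U$, and $U'\times_U(W\cap U)\to W\cap U$ is an isomorphism;
\item $\Ec$ extends to a $G$-bundle on $U'$;
\item the closure of $W\cap U$ in $Z'$ has no fixed points other than those of $W^G$.
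\end{enumerate}
\end{lemma}
\begin{proof}
Write $U=\Spec R$ and $W\cap U=\Spec R/I$. By linear reductivity, $\Ec$ is the image of an equivariant idempotent of $M\otimes R/I$ for some representation $M$, and this idempotent lifts to an equivariant endomorphism $\pi$ of $M\otimes R$. Let $u=\dim M$. Applying the Cayley--Hamilton theorem to $\pi^2-\pi$, we find a monic polynomial $f\in R^G[t]$ with
\[
f(\pi)=0,\qquad f\equiv t^u(t-1)^u\mod I^G.
\]
This coprime factorisation lifts to a factorisation $f=f_0f_1$ over an \'etale $R^G$-algebra $R'$ such that $R'/I^GR'=R^G/I^G$ \cite[Tag 07LW]{Stacks}. We may invert the resultant of $f_0$ and $f_1$. Then on $U'=\Spec(R\otimes_{R^G}R')$ the kernel of $f_1(\pi)$ is a direct summand of $M\otimes\Oc_{U'}$, and it extends $\Ec$.

By Zariski's main theorem, $\Spec R'$ is open in a scheme $Q$ finite over $Z/G$. Let $Z'=Z\times_{Z/G}Q$. Then (i) and (ii) hold.

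The copy of $W\cap U$ in $Z'$ is closed in the preimage of $U$, being a section of a separated morphism over $W\cap U$. A fixed point of its closure lies over $W^G\subset U$, hence belongs to this copy. This proves (iii).
\end{proof}

\subsection{The double link}

\begin{proposition}
\label{prop:cancel}
Let $V_i$ and $L_i$ be as in \rref{th:main}. If $\sum_iy^{V_i}\langle L_i\rangle\in\widetilde S$, then there is a reduced variety $X$ as in \rref{th:main}\,\eqref{main:X}, each irreducible component of which contains a fixed point.
\end{proposition}
\begin{proof}
\emph{Step 1: matching the fixed points.} Write the given element as $\nu(Y,\Ec)-\nu(Y',\Ec')$. Call a fixed point $x$ of $Y$ \emph{essential} if $\Ec(x)^G=0$, and likewise for $Y'$. An essential point contributes a Laurent monomial times $\langle k(x)\rangle$, and the other fixed points contribute zero.

Comparing coefficients, we may write the set of essential points of $Y$ as $\{x_1,\dots,x_N\}\sqcup\Sigma$, where
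\[
k(x_i)\simeq L_i,\qquad T_{x_i}Y\simeq\Ec(x_i)\oplus V_i.
\]
Moreover there is a bijection $w\mapsto w'$ from $\Sigma$ to the set of essential points of $Y'$, such that $k(w)\simeq k(w')$ and
\begin{equation}
\label{eq:match}
T_wY-\Ec(w)=T_{w'}Y'-\Ec'(w')
\end{equation}
in the representation ring.

\emph{Step 2: a common ambient variety.} Let $W$ be obtained from $Y\sqcup Y'$ by identifying each $w\in\Sigma$ with $w'$ \cite[Th\'eor\`eme 5.4]{Ferrand}. It is a projective $G$-variety, because ample line bundles on $Y$ and $Y'$ glue to an ample one. Its tangent space at $w\in\Sigma$ is $T_wY\oplus T_{w'}Y'$, so $W^G$ is reduced.

Choose $Z\supset W$ as in \rref{lemm:ambient}. On a small invariant affine neighbourhood $U$ of $W^G$ in $Z$, the immersions of $Y$ and $Y'$ are regular, with normal bundles $\Nc$ and $\Nc'$. By \eqref{eq:match}, the $G$-bundles $\Nc\oplus\Ec$ and $\Nc'\oplus\Ec'$ have isomorphic fibres at the points of $\Sigma$. So they glue to a $G$-bundle on $W\cap U$. Apply \rref{lemm:extend} to it, and extend the dual of the resulting bundle on $U'$ to a $G$-sheaf on $Z'$.

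Let $\Spec R\subset Z'$ be an invariant affine neighbourhood of the finite set $Z'^G$. Our $G$-sheaf gives an $R$-module $F$, which is free at the points of $W^G$.

By \rref{lemm:interp}, there is an invariant section of $\Ec$ over $Y\cap U$ which vanishes at no inessential fixed point. It necessarily vanishes at the essential ones. Let $I\subset R$ be the ideal of the closure in $Z'$ of its zero scheme. Define $I'\subset R$ in the same way from $\Ec'$. Using \rref{lemm:extend}\,(iii), we see that:
\begin{enumerate}[label=(\alph*)]
\item The fixed points in the zero locus of $I$ are $x_1,\dots,x_N$ and those of $\Sigma$. At each such point $z$, the fibre $I(z)$ is a quotient of $F(z)\simeq(\Nc(z)\oplus\Ec(z))^\vee$.
\item The fixed points in the zero locus of $I'$ are those of $\Sigma$. At each such point $z$, the fibre $I'(z)$ is a quotient of $F(z)$.
\item The ring $R$ is regular at $x_i$, with cotangent space $F(x_i)\oplus V_i^\vee$.
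\end{enumerate}

\emph{Step 3: linking twice.} By (a) and \rref{lemm:interp}, there is an equivariant morphism $\sigma\colon F\to I$ which is surjective at the $x_i$ and at the points of $\Sigma$. Consider the invariant ideal
\[
\bfr=I'\cdot\Ann(I/\sigma F).
\]
For each $z\in Z'^G$ we choose an equivariant morphism $\tau_z\colon F_z\to\bfr_z$, as follows.
\begin{itemize}
\item If $z\in\Sigma$, then $\bfr_z=I'_z$. By (b), we may take $\tau_z$ surjective.
\item If $z=x_i$, then $\bfr_z=R_z$. By (c), we may take $\tau_z$ with values in $\mf_z$, inducing an injection $F(z)\to\mf_z/\mf_z^2$ with cokernel $V_i^\vee$.
\item At any other fixed point, $I_z=I'_z=R_z$, so $\bfr_z=(\sigma F)_z$. We take $\tau_z=\sigma_z$, which is surjective.
\end{itemize}
Let $\tau\colon F\to\bfr$ be an equivariant morphism approximating all the $\tau_z$ as in \rref{lemm:interp}. By Nakayama's lemma, it is surjective at every fixed point other than the $x_i$. So the invariant closed subscheme $X_0\subset\Spec R$ defined by $\Ann(\bfr/\tau F)$ contains no other fixed point. Near $x_i$ it is defined by $\tau F$, hence is regular at $x_i$ with tangent space $V_i$.

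Choose an invariant regular open neighbourhood of $\{x_1,\dots,x_N\}$ in $X_0$, each connected component of which contains some $x_i$. Let $X$ be its closure in $Z'$. All fixed points of $Z'$ lie in $\Spec R$, so the fixed points of $X$ are exactly the $x_i$.
\end{proof}

\subsection{Smoothness and connectedness}

\begin{proposition}
\label{prop:smooth}
In characteristic zero, the variety $X$ of \rref{prop:cancel} may be chosen smooth. If moreover $k$ is algebraically closed, and the $V_i$ have the same dimension $n\ge1$ and the same kernel, it may be chosen smooth and connected.
\end{proposition}
\begin{proof}
Take an equivariant resolution of singularities which is an isomorphism over the smooth locus \cite[3.9.1, 3.36]{Kollar}. Fixed points map to fixed points, so no new ones appear. This proves the first statement.

For the second, we start from a smooth $X$, with components $X_1,\dots,X_s$ each containing a fixed point. The common kernel of the $V_i$ acts trivially on $X$, so we may assume that the $V_i$ are faithful. Then $G$ acts generically freely on each $X_j$. Form a connected variety $W$ by identifying, for each $j<s$, a free orbit of $X_j$ with one of $X_{j+1}$, all these orbits being distinct.

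We repeat Steps 2 and 3 for this $W$, with $\Ec=0$, $\Sigma=\varnothing$ and $I'=R$. By \rref{lemm:ambient}, we may take $U$ smooth and containing the glued orbits. The normal bundles of the $X_j\cap U$ have the same rank, so they glue along these free orbits. Since $W\cap U$ is connected, we may replace the smooth variety $U'$ by one of its connected components, and assume it irreducible.

Let $\Theta\subset U'\cap\Spec R$ be the open subscheme where $G$ acts freely and $\bfr$ is the unit ideal. On $\Theta/G$, the morphism $\tau$ is a section of a vector bundle of rank $\dim\Theta-n$. We are free to add to $\tau$ any invariant element of $\mathfrak n^2\Hom(F,\bfr)$, where $\mathfrak n$ is the ideal of the fixed points. These elements form an $R^G$-module which generates the bundle. Hence some finite-dimensional space of them surjects onto the sum of the fibres at any two distinct points of $\Theta/G$.

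Let $\tau$ vary in the corresponding affine space. The variety of triples formed by $\tau$ and two distinct zeros of $\tau$ in $\Theta/G$ is then irreducible. As $n\ge1$, the square of the generic zero locus is irreducible, so this locus is geometrically irreducible. Thus a general $\tau$ has an irreducible zero locus of dimension $n$ in $\Theta/G$.

Consider the variety produced by Step 3 from such a $\tau$. Each of its irreducible components contains some $x_i$. It is therefore invariant, of dimension $n$, with generically free action, and it meets $\Theta$. So there is only one component. Resolving its singularities completes the proof.
\end{proof}

\section{A regular ring of fixed point classes}
\label{sect:ring}
Let $q=|\Gamma|$, let $\Phi_\Gamma=\Zz[e_\gamma^{\pm1},\gamma\in\Gamma-\{1\}]\subset\Phi$, and put $\epsilon=\prod_{\gamma\in\Gamma-\{1\}}e_\gamma$.

\subsection{Flag bases}
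Let $\Pp=\Pp(\bigoplus_{\gamma\in\Gamma}\gamma)$, with tautological line bundle $\Lc$. Its fixed points are indexed by $\Gamma$. At the point $\gamma$ we have $\Lc(\gamma)=\gamma$ and $e(T_\gamma)=\epsilon$.

For a function $f\colon\Gamma^a\to\Phi$, let $\int f$ be the sum of its values divided by $\epsilon^a$. We call $f$ \emph{geometric} if it has the form $x\mapsto e(\Ec(x))$ for a $G$-bundle $\Ec$ on the product of $a$ copies of $\Pp$. Products of geometric functions are geometric, and $\int f\in S$ when $f$ is geometric.

For $\sigma\in\Gamma$, let $\eb_\sigma(\gamma)=e_{\gamma\sigma^{-1}}$, and write $\eb=\eb_1$. The function $\eb_\sigma$ is geometric, being defined by $\Lc\otimes\sigma^{-1}$. Given an ordering $\gamma_1,\dots,\gamma_q$ of $\Gamma$, put
\[
u_i=\prod_{j<i}\eb_{\gamma_j},\qquad v_i=\prod_{j>i}\eb_{\gamma_j}.
\]
The value $u_i(\gamma_j)$ is zero for $j<i$ and invertible for $j=i$. So the $u_i$ form a basis of the functions on $\Gamma$, with values in $\Phi_\Gamma$ or in $\Phi$. We call it a \emph{flag basis}. Its tensor powers are bases of the functions on $\Gamma^a$.

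\begin{lemma}
\label{lemm:coord}
The coordinates of a geometric function in such a basis lie in $S$. So do the coordinates of the function $\yb_\lambda\colon\gamma\mapsto y_{\lambda\gamma}$, for each $\lambda\in\Lambda$ of dimension $>1$.
\end{lemma}
\begin{proof}
The element $\int u_iv_j\in S$ is $0$ if $i>j$ and $1$ if $i=j$. So the matrix $(\int u_iv_j)$ is invertible over $S$. A function $f$ on $\Gamma^a$ therefore has coordinates in $S$ as soon as all the elements $\int f\cdot(v_{j_1}\otimes\dots\otimes v_{j_a})$ lie in $S$. This holds when $f$ is geometric.

If $\dim\lambda>1$, the projective bundle $\Pp((\Lc\otimes\lambda)\oplus\Oc)$ over $\Pp$ has exactly one fixed point above each $\gamma$. It is rational, with tangent space $T_\gamma\Pp\oplus\lambda\gamma$. Thus $\int\yb_\lambda v_j$ is the class of a pair on this variety.
\end{proof}

\subsection{The group scheme $K$}

\begin{definition}
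Let $A\subset\Phi_\Gamma$ be the subring generated by the $e_\gamma$ and by the coordinates, in all flag bases and their tensor squares, of the functions
\[
uu',\qquad(\gamma,\gamma')\mapsto u(\gamma\gamma'),\qquad\gamma\mapsto u(\gamma^{-1}),
\]
where $u$ and $u'$ run over the members of all flag bases.
\end{definition}
These functions are geometric, so $A\subset S$ by \rref{lemm:coord}. The ring $A$ is a finitely generated domain, and $A[1/\epsilon]=\Phi_\Gamma$. By the dimension formula, all its maximal ideals have height $q$.

Let $B$ be the $A$-module spanned by a flag basis. By construction it does not depend on the ordering, and it is a Hopf algebra over $A$, free of rank $q$. Thus $K=\Spec B$ is a finite flat commutative group scheme over $A$. Evaluation of functions gives a morphism $\Gamma\to K(A)$, which identifies $K$ with $\Gamma$ over $A[1/\epsilon]$. The $\eb_\sigma\in B$ are the translates of $\eb$.

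Note that the images of the generators of $A$ in an $A$-algebra $R$ can be computed from the isomorphism class of the triple
\begin{equation}
\label{eq:triple}
(K_R,\ \Gamma\to K(R),\ \eb).
\end{equation}

For a subset $C\subset\Gamma$, let $K_C\subset K$ be the closed subscheme defined by $\prod_{\sigma\in C}\eb_\sigma$. Choose an ordering which begins with $C$. The $u_i$ with $i>|C|$ are multiples of this product, and they span the functions in $B$ vanishing on $C$. Hence the ring of $K_C$ is free on $u_1,\dots,u_{|C|}$, and $K_C$ is the scheme-theoretic closure of $C$. In particular, $\eb$ generates the ideal of the unit section. If $C$ is a subgroup, then $K_C$ is a subgroup scheme, killed by the exponent of $C$.

It follows that $\gamma$ maps to the unit of $K(R)$ if and only if $e_\gamma=0$ in $R$. So, for a prime $\pf$ of $A$, the set
\[
C_\pf=\{\gamma\in\Gamma\mid e_\gamma\in\pf\}
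\]
is a subgroup. For a subgroup $C$, let $J_C\subset A$ be the ideal generated by the $e_\gamma$ with $\gamma\in C$. It is already generated by those with $\gamma$ in a generating set of $C$.

\begin{lemma}
\label{lemm:local}
Let $R$ be a local $A$-algebra whose maximal ideal lies over $\pf$. Put $C=C_\pf$ and $c=|C|$.
\begin{enumerate}[label=(\roman*)]
\item The scheme $K_R$ is the disjoint union of the translates $\gamma K_C$, for $\gamma\in\Gamma/C$.
\item Assume that $J_CR=0$, and write $x$ for the restriction of $\eb$ to $K_C$. Then, over $R$,
\[
K_C=\Spec R[x]/(x^c),\qquad K=K_C\times\Gamma/C,
\]
and $K_{C'}$ is defined in $K_C$ by $x^{|C'|}$ for each subgroup $C'\subset C$.
\end{enumerate}
\end{lemma}
\begin{proof}
The special fibre of $\gamma K_C=K_{\gamma C}$ is supported at the image of $\gamma$. So these finite $R$-schemes are pairwise disjoint. The product of their ideals is generated by $\prod_{\sigma\in\Gamma}\eb_\sigma=0$. This proves (i).

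In case (ii), the morphism $\Gamma\to K(R)$ factors through $\Gamma/C$. Hence $\eb_\sigma=\eb$ for $\sigma\in C$, and the basis $u_1,\dots,u_c$ above becomes $1,x,\dots,x^{c-1}$.
\end{proof}

\subsection{Regularity}
For $d\ge2$, let $\beta_d=\big((x_1+x_2)^d-x_1^d-x_2^d\big)/\delta_d$, where $\delta_d=\ell$ if $d$ is a power of a prime $\ell$, and $\delta_d=1$ otherwise. Lazard's lemma \cite[Lemme 3]{Lazard} states that a symmetric homogeneous polynomial $f$ of degree $d$ over a field, satisfying
\begin{equation}
\label{eq:cocycle}
f(x_1,x_2)+f(x_1+x_2,x_3)=f(x_2,x_3)+f(x_1,x_2+x_3),
\end{equation}
is a multiple of $\beta_d$. We need a truncated version.

\begin{lemma}
\label{lemm:lazard}
Let $\kappa$ be a field of characteristic $p$, and $c=p^s$. Let $f\in\kappa[x_1,x_2]/(x_1^c,x_2^c)$ be nonzero, symmetric, homogeneous of degree $d$, and divisible by $x_1x_2$. If \eqref{eq:cocycle} holds modulo $(x_1^c,x_2^c,x_3^c)$, then $d\le c$ and $f$ is a multiple of $\beta_d$.
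\end{lemma}
\begin{proof}
The element $f$ is a $2$-cocycle in the cobar complex of the Hopf algebra $\kappa[x]/(x^c)$, where $x$ is primitive. This complex computes $\Ext^*(\kappa,\kappa)$ over the dual algebra, which is $\bigotimes_{i<s}\kappa[t_i]/(t_i^p)$ with $\deg t_i=p^i$. By the K\"unneth formula, $\Ext^2$ is concentrated in the degrees $p^{i+1}$ for $i<s$, and $p^i+p^j$ for $i<j<s$. These are at most $c$. The $2$-coboundaries have degree less than $c$. Hence $d\le c$.

No pure power $x_i^d$ occurs in \eqref{eq:cocycle}, so this identity holds in the polynomial ring. Lazard's lemma now applies.
\end{proof}

\begin{proposition}
\label{prop:regular}
The ring $A$ is regular. Let $\pf$ be a prime of height one containing $\epsilon$. Then $C=C_\pf$ is cyclic of prime power order $c>1$, and $K_C$ is isomorphic to $\mu_c$ over the strict henselisation of $A_\pf$.
\end{proposition}
\begin{proof}
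The ring $A[1/\epsilon]$ is regular. Let $\mf$ be a maximal ideal containing $\epsilon$. Its residue field $\kappa$ is finite, say of characteristic $p$. Let $C=C_\mf\ne1$, put $c=|C|$, and let $r$ be the minimal number of generators of $C$. The group scheme $(K_C)_\kappa$ is connected, so $c$ is a power of $p$.

Let $R=A_\mf/J_CA_\mf$. By \rref{lemm:local}, the group law of $(K_C)_R$ is given by an element
\[
F\in R[x_1,x_2]/(x_1^c,x_2^c),\qquad F\equiv x_1+x_2\mod x_1x_2.
\]
The terms of degree $c$ in the relation $F^c=0$ show that $\binom ci=0$ in $R$ for $0<i<c$. Hence $p=0$ in $R$. As $\kappa$ is perfect, the tangent space of $R$ is the space of derivations $\partial\colon R\to\kappa$. We now bound its dimension.

For each nontrivial coset $\gamma C$, the restriction of $\eb$ to $\gamma K_C$ gives an element $\omega_\gamma\in R[x]/(x^c)$. These elements have $q-c$ coefficients in all. By \rref{lemm:local}, the triple \eqref{eq:triple} is determined by $F$ and the $\omega_\gamma$. Suppose that $\partial$ kills all their coefficients. Then the morphism $A\to\kappa[\varepsilon]/(\varepsilon^2)$ defined by $\partial$ gives the same triple as the constant morphism, so $\partial=0$.

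Next, suppose that $\partial F\ne0$, and let $f$ be its homogeneous part of lowest degree $d$. Commutativity and associativity of $F$ show that $f$ satisfies the hypotheses of \rref{lemm:lazard}. So $2\le d\le c$, and $f=a\beta_d$ with $a\in\kappa^\times$. Let $\mathcal D$ be the set of degrees $d$ arising in this way. The elements $\partial F$ form a vector space of dimension $|\mathcal D|$.

The $p$-torsion subgroup $C'\subset C$ has order $p^r$, and $K_{C'}$ is killed by $p$. Therefore the multiplication by $p$ on $(K_C)_R$ is given by an element $[p](x)$ divisible by $x^{p^r}$. If $d$ is a power of $p$, then modulo higher terms
\[
\partial[p](x)\equiv a\sum_{j=1}^{p-1}\beta_d(jx,x)=a\,\frac{p^d-p}{p}\,x^d=-ax^d,
\]
which forces $d\ge p^r$. Thus
\begin{equation}
\label{eq:degrees}
\mathcal D\subset\{2,\dots,c\}-\{p,p^2,\dots,p^{r-1}\}.
\end{equation}
The embedding dimension of $R$ is therefore at most $(q-c)+(c-r)=q-r$.

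The ideal $J_C$ has $r$ generators, and $\dim A_\mf=q$. It follows that $A_\mf$ is regular, and that these generators are part of a regular system of parameters. It also follows that \eqref{eq:degrees} is an equality.

Now let $\pf$ be as in the statement. Since $A$ is a Jacobson ring, we may choose $\mf\supset\pf$ with $C_\mf=C_\pf$. Then $J_CA_\mf$ is a prime of height $r\ge1$ contained in $\pf A_\mf$. So $r=1$ and $R=(A/\pf)_\mf$. In particular $p\in\mathcal D$, and we may choose $\partial$ with $f=a\beta_p$.

Let $b\in R$ be the coefficient of $x_1\cdots x_p$ in the sum of $x_1,\dots,x_p$ for the law $F$. Applying $\partial$ to this sum gives, modulo higher terms,
\[
a\cdot\big((x_1+\dots+x_p)^p-x_1^p-\dots-x_p^p\big)/p.
\]
Hence $\partial b=a\,(p-1)!\ne0$, and so $b\ne0$. The Lie algebra of $(K_C)_R$ is spanned by the element $\xi$ dual to $x$, and $\xi^{[p]}=b\,\xi$.

Over an algebraic closure of the fraction field of $R$, the connected commutative group $K_C$ is the product of a diagonalisable group and a unipotent group. Its Lie algebra has dimension one and is not $p$-nilpotent, so $K_C$ is $\mu_c$ over that field. Over the strict henselisation of $A_\pf$, the Cartier dual of $K_C$ is then \'etale, hence constant and equal to $\Zz/c$.
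\end{proof}

\subsection{Representations of higher dimension}

\begin{lemma}
\label{lemm:higher}
There is an $A$-subalgebra $A'\subset S$ which is projective as an $A$-module, such that $A'[1/\epsilon]$ contains every $y_\lambda$, and such that $\yb_\lambda\in B\otimes_AA'$ whenever $\dim\lambda>1$.
\end{lemma}
\begin{proof}
Let $\lambda\in\Lambda$ have dimension $>1$, with stabiliser $C\subset\Gamma$. Let $B_\lambda\subset B$ be the algebra of $C$-invariant functions. Since $C$ is schematically dense in the flat group $K_C$, this is the ring of the quotient $K/K_C$. So $B$ is faithfully flat and finite locally free over $B_\lambda$ \cite[V, Th\'eor\`eme 4.1]{SGA3}, and $B_\lambda$ is a direct summand of $B$.

Thus $D_\lambda=\Hom_A(B_\lambda,A)$ is a projective $A$-module, generated by the restrictions of the coordinate forms of a flag basis. The $\Phi_\Gamma$-module $D_\lambda[1/\epsilon]$ is free on the evaluations at the elements of $\Gamma/C$. Identify the evaluation at $\gamma$ with $y_{\lambda\gamma}$. The above generators of $D_\lambda$ then become the coordinates of $\yb_\lambda$, which lie in $S$ by \rref{lemm:coord}.

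Let $A'=\Sym_A(\bigoplus_\lambda D_\lambda)$, with one $\lambda$ in each $\Gamma$-orbit of simple representations of dimension $>1$. This is a projective $A$-module, and $A'[1/\epsilon]=\Phi_\Gamma[y_\lambda,\dim\lambda>1]$. So $A'$ embeds in $\Phi$, with image in $S$. The last property holds for the chosen $\lambda$, and hence for the others by translation.
\end{proof}

\section{Realisation of fixed points}
\label{sect:proof}

\begin{proposition}
\label{prop:member}
Let $P\in\Zz[y_\lambda,\lambda\in\Lambda]$. If $\theta_\chi(P)$ has integral coefficients for every $\chi\in\Gamma$ of prime power order, then $P\in S$.
\end{proposition}
\begin{proof}
We have $P\in A'[1/\epsilon]$, and we will show that $P\in A'$. The ring $A$ is normal by \rref{prop:regular}, and $A'$ is a projective $A$-module. So it suffices to prove that $P\in A'_\pf$ for each prime $\pf\subset A$ of height one containing $\epsilon$.

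Let $O$ be the strict henselisation of $A_\pf$, and $O'=O\otimes_AA'$. The ring $O$ is a discrete valuation ring of mixed characteristic. So $O'$ is torsion-free and $O'[1/\epsilon]=O'\otimes\Qq$. By faithful flatness, it is enough to prove that $P\in O'$.

Let $\chi$ generate $C=C_\pf$, and identify $(K_C)_O$ with $\mu_c=\Spec O[z]/(z^c-1)$ using \rref{prop:regular}. The point $\chi$ corresponds to a root of unity $\zeta\in O$. It has order $c$, because $e_{\chi^j}\ne0$ in $O$ for $0<j<c$. For every function $f$ on $\gamma K_C$ defined over $O'$, the map $j\mapsto f(\gamma\chi^j)$ is a polynomial in $\zeta^j$ of degree $<c$ with coefficients in $O'$. We apply this in three ways.

First, $\eb$ generates the ideal of the unit section, so $1-z=f\cdot\eb$ for some function $f$ on $(K_C)_O$. Hence $y_{\chi^j}=f(\chi^j)/(1-\zeta^j)$ for $0<j<c$.

Second, let $\gamma\in\Gamma-C$. Then $\eb$ is invertible on $(\gamma K_C)_O$ by \rref{lemm:local}, and its inverse takes the value $y_{\gamma\chi^j}$ at $\gamma\chi^j$.

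Third, let $\dim\lambda>1$. Then $y_{\lambda\chi^j}=\yb_\lambda(\chi^j)$, and $\yb_\lambda$ is defined over $O'$ by \rref{lemm:higher}. If the $C$-orbit of $\lambda$ has $l$ elements, this function of $j$ has period $l$. As $O'$ is torsion-free, the corresponding polynomial involves only powers of $z^{c/l}$.

Sending each $t_{\lambda,i}$ to the corresponding coefficient, we obtain a ring morphism $\psi\colon\Zz[\zeta][t_{\lambda,i}]\to O'$ such that $(\psi\otimes\Qq)(\theta_\chi(y_\lambda))=y_\lambda$ for all $\lambda\in\Lambda$. The order of $\chi$ is a prime power, so $\theta_\chi(P)\in\Zz[\zeta][t_{\lambda,i}]$ by assumption. Therefore $P=\psi(\theta_\chi(P))\in O'$.
\end{proof}

\begin{proof}[Proof of \rref{th:main}]
Condition \eqref{main:X} implies \eqref{main:all} by \rref{prop:necessary}, and \eqref{main:all} implies \eqref{main:pp}.

Assume \eqref{main:pp}. Then $P\in S$ by \rref{prop:member}, so $\sum_iy^{V_i}\langle L_i\rangle\in\widetilde S$ by \rref{lemm:residue}. Now \rref{prop:cancel} gives \eqref{main:X}. The remaining assertions follow from \rref{prop:cancel} and \rref{prop:smooth}.
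\end{proof}

\begin{proof}[Proof of \rref{cor:almost}]
Let $M$ be the manifold, $\chi$ a character of the group $G$, and $H=\ker\chi$. Then $M^H$ is a closed almost complex manifold, on which the cyclic group $G/H$ acts with fixed set $M^G$. The conclusion of \rref{lemm:lefschetz} holds for equivariant complex vector bundles on $M^H$, by the Atiyah--Bott formula \cite{AB} for the twisted operator $\bar\partial+\bar\partial^*$.

The proof of \rref{prop:necessary} now applies, with $\Omega$ the cotangent bundle of $M$. So the tangent representations of $M$ satisfy condition \eqref{main:all} of \rref{th:main}.
\end{proof}

\end{document}
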